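\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\PWS}{\textnormal{\textsc{Pinwheel Scheduling}}}
\newcommand{\NMTS}{\textnormal{\textsc{Numerical Matching with Target Sums}}}
\newcommand{\NMTSshort}{\textnormal{\textsc{NMTS}}}
\newcommand{\kV}{\textnormal{\ensuremath{k}\textsc{-Visits}}}
\newcommand{\oneV}{\textnormal{1\textsc{-Visit}}}
\newcommand{\twoV}{\textnormal{2\textsc{-Visits}}}
\newcommand{\threeV}{\textnormal{3\textsc{-Visits}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Dens}{\mathrm{Dens}}

\begin{document}

\title{A Complexity Dichotomy and a Sharp Density Threshold\\ for finite Pinwheel Scheduling}
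\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \kV\ problem, a finite version of \PWS, each of $n$ tasks must be executed $k$ times, one execution per time unit, and no task may wait longer than its deadline for its next execution. Kanellopoulos, Mitropoulos, Pergaminelis and Tolias [ICALP 2026~\cite{KMPT}] showed that \twoV\ is strongly NP-complete when every deadline occurs at most twice, and left the complexity for $k\geq 3$ open. We prove that \kV\ is strongly NP-complete for \emph{every} fixed $k\geq 3$, even when \emph{all deadlines are distinct}. The case $k=3$ confirms a conjecture of Kanellopoulos et al.\ [SODA 2026~\cite{kVisits}], and the general case completes the classification of the problem by $k$ and by the maximum multiplicity. We then determine the density threshold of \twoV: every instance of density at most $1$ has a schedule, which can be found in linear time. The best previous bound was $\sqrt2-1/2\approx 0.9142$. Finally, we show that \twoV\ is strongly NP-complete on instances of density at most $1+\varepsilon$, for every fixed $\varepsilon>0$.
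\end{abstract}

\section{Introduction}

\PWS, introduced in 1989 by Holte, Mok, Rosier, Tulchinsky and Varvel~\cite{Holte}, asks whether a single machine can serve $n$ recurring unit-time tasks forever, so that task $i$ is served in every window of $d_i$ time units. Two questions have shaped its study: how hard it is to decide whether a schedule exists, and how small the \emph{density} $\sum_i 1/d_i$ must be to guarantee one. Both now have answers. Kawamura~\cite{Kawamura} proved that density $5/6$ suffices, which is optimal, and Fotakis et al.~\cite{PSPACE} recently proved that the problem is PSPACE-complete.

Less is known about the finite version, \kV, in which every task leaves after $k$ executions. Kanellopoulos, Pergaminelis, Kokkou, Markou and Pagourtzis~\cite{kVisits} defined this problem and showed that \twoV\ is strongly NP-complete, although it is solvable in linear time when the deadlines are distinct. The main theorem of Kanellopoulos, Mitropoulos, Pergaminelis and Tolias~\cite{KMPT} states that two copies of each deadline are enough for hardness. These results depend on a normal form for \twoV\ schedules which fails for three visits~\cite{KMPT}, and NP-hardness was not known for any fixed $k\geq3$, even with unbounded multiplicities. It was conjectured in~\cite{kVisits}, and again in~\cite[Conjecture~1]{KMPT}, that \threeV\ is strongly NP-complete for distinct deadlines. As for density, the threshold of \twoV\ was only known to lie between $\sqrt2-1/2$ and $1$~\cite{KMPT}.

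In this work we prove the conjecture, extend it to every $k\geq 3$, and close the gap for the density threshold of \twoV.

\subsection{Related Work}

The papers closest to ours are~\cite{kVisits} and~\cite{KMPT}. Besides the results above, \cite{kVisits} proves strong NP-hardness for all $k\geq2$ for a generalization of \kV\ in which a task's deadline may change from one visit to the next. That freedom allows a reduction to switch off all visits after the second one, which is impossible in \kV\ itself. The paper~\cite{KMPT} also places \twoV\ in RP for a constant number of distinct deadlines, and shows that the density threshold of \kV\ tends to $5/6$ as $k\to\infty$. Kanellopoulos~\cite{Covering} studies the covering analogue of \kV.

For \PWS, Kleinberg and Mishra~\cite{KM} proved weak NP-hardness, and Kobayashi, Lin and Swernofsky~\cite{KLS} proved strong NP-completeness at density exactly $1$. The PSPACE-completeness result of~\cite{PSPACE} holds for binary deadlines and densities just below~$1$. None of these results is known to transfer to a fixed number of visits, since the connection between the two problems established in~\cite{KMPT} takes $k$ larger than the product of all deadlines. In fact, our Theorem~\ref{thm:density} shows that every instance of density at most $1$, and so every instance produced by these reductions, is a yes-instance of \twoV.

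\subsection{Our Contributions}

Our results are the following; Table~\ref{table:results} compares them with previous work.
\begin{enumerate}
    \item For every fixed $k\geq3$, \kV\ is strongly NP-complete even for distinct deadlines (Theorem~\ref{thm:main}). Together with~\cite{kVisits,KMPT}, this determines the complexity of \kV\ for every $k$ and every bound on the multiplicity (Corollary~\ref{cor:dichotomy}).
    \item Every instance of density at most $1$ has a \twoV\ schedule, computable in linear time (Theorem~\ref{thm:density}). The bound is optimal, which answers an open question of~\cite{KMPT}.
    \item For every fixed $\varepsilon>0$, \twoV\ is strongly NP-complete on instances of density at most $1+\varepsilon$ (Theorem~\ref{thm:above}). Thus the problem changes from trivial to hard exactly at density $1$.
\end{enumerate}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
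\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Previous work} & \textbf{This work}\\
\hline
\twoV, distinct deadlines & Linear time~\cite{kVisits} & \\
\twoV, multiplicity $2$ & Strongly NP-complete~\cite{KMPT} & \\
\kV\ ($k\geq3$), any multiplicity & Open & Strongly NP-complete\\
\kV\ ($k\geq3$), distinct deadlines & Open & Strongly NP-complete\\
\hline
Lower density threshold of \twoV & In $[\sqrt2-\frac12,\,1]$~\cite{KMPT} & Exactly $1$\\
\twoV, density at most $1+\varepsilon$ & & Strongly NP-complete\\
\hline
\end{tabular}
\caption{Known and new results for \kV.}
\label{table:results}
\end{table}

In Section~\ref{sec:hardness} we reduce directly from \NMTS\ with distinct numbers~\cite{HWW}, which is also the starting point of~\cite{KMPT}. We borrow two devices from~\cite{kVisits,KMPT}: blocking a position with a task whose deadline equals that position, and turning inequalities into equalities by comparing total sums. The new ingredient replaces the normal form. We build instances in which a long prefix of every schedule is completely filled by visits that cannot be postponed. This fixes the \emph{third} visits of certain tasks, and hence also their second visits, which then do the job that duplicate deadlines do for $k=2$.

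In Section~\ref{sec:density} we turn to density. The bound $\sqrt2-1/2$ of~\cite{KMPT} comes from placing the tasks in sorted order. We use the same positions, but choose the order by a greedy rule that may postpone tasks with small deadlines, and we show that any failure of this rule certifies density greater than~$1$.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$ and $[m,n]=\{m,\dots,n\}$. For a (multi)set $X$ of integers, $\Sigma(X)$ is the sum of its elements, $X+c=\{x+c:x\in X\}$ and $2X=\{2x:x\in X\}$. A \emph{simple set} has no repeated elements. Deadlines are listed explicitly and in non-decreasing order, and running times refer to the word RAM. For fixed $k$, a schedule is a polynomial certificate for \kV, so our NP-completeness proofs only address hardness.

\subsection{Problem Definitions}

\begin{definition}[\kV~\cite{kVisits}]
The input is a (multi)set $D=\{d_1,\dots,d_n\}$ of positive integers, called deadlines. The question is whether the positions $1,\dots,kn$ can be distributed among the tasks so that each task $i$ receives $k$ positions $p_{i,1}<\dots<p_{i,k}$ (its \emph{visits}) with $p_{i,m}-p_{i,m-1}\leq d_i$ for all $m\in[k]$, where $p_{i,0}=0$.
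\end{definition}

We call the differences $p_{i,m}-p_{i,m-1}$ \emph{gaps}, including the one with $m=1$. For $m\in[k]$, the \emph{due time} of the $m$-th visit of task $i$ is $md_i$.

\begin{observation}\label{obs:due}
In a feasible schedule no visit occurs after its due time. If a visit occurs exactly at its due time, then so do all earlier visits of the same task.
\end{observation}

\begin{observation}\label{obs:idle}
When constructing a schedule we may leave positions empty, since deleting the empty positions afterwards does not increase any gap.
\end{observation}

\begin{definition}[Density]
The \emph{density} of $D$ is $\Dens(D)=\sum_{i=1}^n1/d_i$. The \emph{lower density threshold} of \kV\ is the supremum of all $\rho$ such that every $D$ with $\Dens(D)\leq\rho$ has a \kV\ schedule.
\end{definition}

\begin{definition}[\NMTSshort]
In \NMTS\ $(\NMTSshort)$ we are given three (multi)sets $X,Y,Z$ of $n$ positive integers each. The question is whether they can be split into $n$ triplets $(x,y,z)\in X\times Y\times Z$, using every element once, such that $x+y=z$ in each triplet.
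\end{definition}

\subsection{Synopsis of key previous results}

\begin{theorem}[Hulett, Will and Woeginger~\cite{HWW}]\label{thm:HWW}
\NMTSshort\ is strongly NP-complete on instances whose $3n$ numbers are pairwise distinct.
\end{theorem}

\begin{theorem}[\cite{kVisits,KMPT}]\label{thm:old}
\oneV, and \twoV\ on simple sets, are solvable in linear time~\cite{kVisits}. \twoV\ is strongly NP-complete on instances in which every deadline occurs at most twice~\cite{KMPT}.
\end{theorem}

The remaining notions are from~\cite{kVisits} and are only needed in Section~\ref{sec:density}. For $k=2$ it is equivalent to give each task with deadline $d$ a \emph{primary} visit at a position $p\leq d$ and a \emph{secondary} visit at any other position $s\leq p+d$. Indeed, if $s<p$, then both gaps are smaller than $d$. The number $p+d$ is the \emph{induced deadline} of the task.

\begin{definition}[Discretized sequence and clusters]
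The \emph{discretized sequence} $A=\langle a_1,\dots,a_n\rangle$ of $d_1\leq\dots\leq d_n$ is given by $a_n=d_n$ and $a_j=\min\{a_{j+1}-1,\,d_j\}$ for $j<n$. We also treat $A$ as a set. A \emph{cluster} is a maximal interval of integers contained in $A$, and task $j$ \emph{corresponds} to the cluster containing $a_j$.
\end{definition}

\begin{remark}\label{rem:bound}
If $d_n>2n$, then task $n$ can be visited at the last two positions, so removing it gives an equivalent \twoV\ instance. By repeating this we may assume that all deadlines are at most $2n$.
\end{remark}

\begin{lemma}[\cite{kVisits}]\label{lem:normal}
Let $D$ be a \twoV\ instance with $n$ deadlines, all at most $2n$, and discretized sequence $A$. If $D$ has a schedule, then $A\subseteq[2n]$, and $D$ has a schedule whose primary visits occupy $A$ and whose secondary visits occupy $[2n]\setminus A$.
\end{lemma}

\section{Hardness of \kV\ for simple sets}\label{sec:hardness}

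In this section we fix $k\geq3$ and reduce \NMTSshort\ to \kV\ with distinct deadlines. Let $(X,Y,Z)$ be an \NMTSshort\ instance. By Theorem~\ref{thm:HWW}, we may assume that $X,Y,Z$ are simple subsets of $[P]$ of size $n$, where $P$ is polynomial in $n$. We also assume that
\begin{equation}\label{eq:balance}
\Sigma(X)+\Sigma(Y)=\Sigma(Z),
\end{equation}
since otherwise there is no solution.

The idea is to represent $x\in X$ by a task, $y\in Y$ by a position for its first visit, and $z\in Z$ by a position for its second visit. For this to work, the task must be kept away from all positions that are later than those representing $Y$ but still within its deadline. All these positions lie in a short window. Its even positions will be held by the second visits of \emph{anchors}, and its unwanted odd positions by the first visits of \emph{guards}. Two more kinds of tasks, \emph{starters} and \emph{fillers}, use up all spare room, so that anchors and guards cannot move.

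\subsection{The construction}

Set
\[
w=2P,\qquad M=31kw,\qquad S=50kw+w,\qquad H=4M+4w.
\]
Since $k\geq3$, we have
\begin{equation}\label{eq:order}
91w<M,\quad M+w<S<2M,\quad 2M+2w<3M,\quad 3M+3w<2S,\quad H<\min\{3S,5M\}.
\end{equation}
The \emph{window} is $W=[2M+1,\,2M+2w]$, and $O$ is the set of the $w$ odd numbers in $W$. For $x\in X$, $y\in Y$ and $z\in Z$ define
\[
\alpha(x)=2M+2P+2x,\qquad \beta(y)=2M+2y-1,\qquad \gamma(z)=4M+2P+2z-1.
\]
Then $\alpha(x)$ is an even element of $W$, $\beta(y)$ is an element of $O$ smaller than every $\alpha(x)$, and
\begin{equation}\label{eq:encode}
\alpha(x)+\beta(y)=\gamma(z)\iff x+y=z.
\end{equation}
Let
\[
G=O\setminus\beta(Y),\qquad U=\gamma(Z)\cup2G,\qquad B=[S]\setminus[M+1,\,M+w].
\]
The elements of $\gamma(Z)$ are odd and those of $2G$ are congruent to $2$ modulo $4$. Hence $U$ is a set of exactly $w$ numbers in $[4M+1,H]$, none of which is divisible by $4$. Also, $|B|=50kw$.

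The \kV\ instance $D$ has one task for each of the following deadlines.
\begin{itemize}
    \item \emph{Starters:} the $50w$ numbers in $[41w+1,\,91w]$.
    \item \emph{Anchors:} the $w$ numbers in $[M+1,\,M+w]$.
    \item \emph{Early fillers:} the numbers in $[S+1,\,2M]$.
    \item \emph{Items:} the numbers in $\alpha(X)$.
    \item \emph{Guards:} the numbers in $G$.
    \item \emph{Late fillers:} the numbers in $[2M+2w+1,\,H]\setminus U$ that are not the due time of any visit of an anchor or an early filler.
\end{itemize}
Items and guards together are the \emph{core} tasks; there are $w$ of them. Table~\ref{table:layout} shows the intended use of the first $H$ positions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|}
\hline
\textbf{Positions} & \textbf{Intended visits}\\
\hline
$B$ & All visits of the starters\\
$M+j$, for $j\in[w]$ & First visits of the anchors\\
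$[S+1,\,2M]$ & First visits of the early fillers\\
$2M+2j$, for $j\in[w]$ & Second visits of the anchors\\
$O$ & First visits of the core tasks\\
$3M+3j$, for $j\in[w]$ & Third visits of the anchors\\
Even numbers in $[2S+2,\,4M]$ & Second visits of the early fillers\\
$4M+4j$, for $j\in[w]$ (only if $k\geq4$) & Fourth visits of the anchors\\
$U$ & Second visits of the core tasks\\
All other positions of $[H]$ & First visits of the late fillers\\
\hline
\end{tabular}
\caption{The layout of the prefix $[H]$.}
\label{table:layout}
\end{table}

\begin{lemma}[Layout]\label{lem:layout}
$D$ is a simple set, and the number of late fillers is $S$ or $S-w$. The visits of anchors and fillers with due time at most $H$ have pairwise distinct due times. If $R$ is the set of these due times, then $B,O,U,R$ partition $[H]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:order}, the deadlines of starters, anchors, early fillers, core tasks and late fillers lie in five disjoint intervals. Items have even deadlines and guards have odd ones, so $D$ is a simple set.

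Since $H<5M$ and $H<3S$, only the first $\min\{k,4\}$ due times of an anchor and the first two due times of an early filler are at most $H$. These are exactly the positions listed for anchors and early fillers in Table~\ref{table:layout}. The first five rows of the table partition $[2M+2w]$. The next four rows are contained in $[2M+2w+1,H]$, and they are pairwise disjoint because $3M+3w<2S$ and $U$ contains no multiple of $4$. The rest of $[H]$ consists of the deadlines of the late fillers, whose second due times exceed $2(2M+2w)=H$. This proves the partition.

For $k=3$ the number of late fillers is $(2M+2w)-w-(2M-S)-w=S$. For $k\geq4$ it is smaller by $w$.
\end{proof}

\subsection{From a schedule to a matching}

Throughout this subsection we fix an arbitrary feasible \kV\ schedule for $D$. For $t\in[3M,H]$, the following visits are called \emph{$t$-forced}: all visits of starters, the first visits of core tasks, and the visits of anchors and fillers with due time at most $t$.

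\begin{lemma}\label{lem:count}
For every $t\in[3M,H]$, at most $|U\cap[t]|$ positions of $[t]$ hold visits that are not $t$-forced.
\end{lemma}

\begin{proof}
The visits of starters have due times at most $91kw<3M$, and the first visits of core tasks have due times at most $2M+2w<3M$. By Observation~\ref{obs:due}, all $t$-forced visits therefore lie in $[t]$. Their number is
\[
50kw+w+|R\cap[t]|=|B|+|O|+|R\cap[t]|=t-|U\cap[t]|,
\]
by Lemma~\ref{lem:layout} and $B\cup O\subseteq[t]$.
\end{proof}

The next lemma is the step for which a third visit is essential.

\begin{lemma}[Anchoring]\label{lem:anchor}
Every even position of $W$ holds the second visit of an anchor.
\end{lemma}

\begin{proof}
Let $j\in[w]$ and $t=3(M+j)-1$. Then $t\in[3M,4M]$, so $U\cap[t]=\emptyset$, and by Lemma~\ref{lem:count} every visit in $[t]$ is $t$-forced. The third visit of the anchor with deadline $M+j$ has due time $t+1$. It is not $t$-forced, so it occurs exactly at its due time. By Observation~\ref{obs:due}, the second visit of this anchor is at position $2M+2j$.
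\end{proof}

\begin{lemma}\label{lem:tight}
The first visits of the core tasks occupy $O$, and their second visits occupy $U$. For each core task, the distance between these two visits equals its deadline.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the sets of positions of the first and second visits of the $w$ core tasks. The set $V_1$ is contained in $[2M+2w]$ and, by Lemma~\ref{lem:anchor}, avoids the even positions of $W$. The $w$ largest positions with these properties form $O$. Hence $\Sigma(V_1)\leq\Sigma(O)$, with equality only if $V_1=O$.

Let $u_1<\dots<u_w$ be the elements of $U$. Second visits of core tasks are never $t$-forced, so Lemma~\ref{lem:count} with $t=u_\ell-1$ shows that at most $\ell-1$ of them precede $u_\ell$. Thus the $\ell$-th smallest element of $V_2$ is at least $u_\ell$. Hence $\Sigma(V_2)\geq\Sigma(U)$, with equality only if $V_2=U$.

Summing the second gaps of the core tasks, we get
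\[
\Sigma(\alpha(X))+\Sigma(G)\ \geq\ \Sigma(V_2)-\Sigma(V_1)\ \geq\ \Sigma(U)-\Sigma(O)\ =\ \Sigma(\gamma(Z))-\Sigma(\beta(Y))+\Sigma(G).
\]
By~\eqref{eq:balance}, the two ends of this chain are equal. So all the inequalities used are equalities, which gives the three assertions.
\end{proof}

\begin{lemma}\label{lem:sound}
If $D$ has a \kV\ schedule, then $(X,Y,Z)$ has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tight}, the second visit of a core task with deadline $d$ is at $p+d\in U$, where $p\in O$ is the position of its first visit. Since $p$ is odd, $p+d$ is even for guards and odd for items. So the second visits of the guards occupy $2G$, and those of the items occupy $\gamma(Z)$.

The second visit of the guard with deadline $g$ is at most at $2g$, and these positions sum to $\Sigma(2G)$. Hence it is exactly at $2g$, and the first visit is at $g$. The first visits of the items therefore occupy $O\setminus G=\beta(Y)$. For $x\in X$, let $\beta(y)$ and $\gamma(z)$ be the positions of the first two visits of the item $\alpha(x)$. The resulting triplets $(x,y,z)$ use every element once, and they satisfy $x+y=z$ by Lemma~\ref{lem:tight} and~\eqref{eq:encode}.
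\end{proof}

\subsection{From a matching to a schedule}

For the converse we have to place all $k$ visits of every task. To serve $m$ tasks \emph{cyclically} on an increasing sequence of positions means to assign these positions to the tasks in order of increasing deadline, round after round, until each task has all of its visits. If the positions form an arithmetic progression with difference $g$, then the gaps between rounds equal $gm$.

\begin{lemma}\label{lem:starters}
All visits of the starters can be feasibly placed in the positions of $B$.
\end{lemma}

\begin{proof}
Start from an empty schedule. Serve the $20w$ starters with deadlines in $[41w+1,61w]$ cyclically on the odd positions, and the $30w$ starters with deadlines in $[61w+1,91w]$ cyclically on the even positions. The gaps are at most $40w$ and $60w$, respectively. Delete the empty positions, so that the visits occupy $[50kw]$, and then shift all visits after position $M$ by $w$ to the right. The visits now occupy $B$, and the gaps are at most $41w$ and $61w$, respectively.
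\end{proof}

\begin{lemma}\label{lem:complete}
If $(X,Y,Z)$ has a solution, then $D$ has a \kV\ schedule.
\end{lemma}

\begin{proof}
We first fill $[H]$ as in Table~\ref{table:layout}. The starters are placed by Lemma~\ref{lem:starters}. Each visit of an anchor or a filler with due time at most $H$ is placed at its due time. The guard with deadline $g$ is visited at $g$ and $2g$. For each triplet $(x,y,z)$ of the solution, the item $\alpha(x)$ is visited at $\beta(y)$ and $\gamma(z)$; this respects its deadline by $\beta(y)<\alpha(x)$ and~\eqref{eq:encode}. By Lemma~\ref{lem:layout}, no position is used twice.

For the remaining visits we split the positions after $H$ into three progressions. Unused positions stay empty (Observation~\ref{obs:idle}).

\medskip\noindent\textbf{Positions $H+2,H+4,H+6,\dots$}\quad
Here we cyclically serve the $M$ late fillers with the smallest deadlines; note that $M\leq S-w$. The $j$-th of them has deadline $d\geq2M+2w+j$ and was visited at $d$. Its next visit is at $H+2j\leq2d$, and all later gaps equal $2M<d$.

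\medskip\noindent\textbf{Positions $H+1,H+5,H+9,\dots$}\quad
Here we cyclically serve the $2M-S=12kw-w$ early fillers. The $j$-th of them has deadline $S+j$ and was last visited at $2(S+j)$. Its next visit is at $H+4j-3$, which is at most $3(S+j)$ because $H+j\leq136kw+3w<3S$. All later gaps are smaller than $48kw<S$.

\medskip\noindent\textbf{Positions $H+3,H+7,H+11,\dots$}\quad
We reserve the first $2kw$ of these positions for the missing visits of the $w$ anchors and the $w$ core tasks, in any order. Each such task that still misses a visit has already been visited in $[4M+1,H]$. The new gaps are thus smaller than $4w+8kw<M$, whereas the deadlines exceed $M$.

On the rest of the progression we cyclically serve the remaining late fillers, of which there are at most $S-M\leq20kw$. The $j$-th of them has deadline $d\geq3M+2w+j$ and was visited at $d$. Since $8kw+2j\leq48kw<2M$, its next visit is at
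\[
H+8kw+4j-1<H+2M+2j\leq2d.
\]
All later gaps are at most $80kw<3M<d$.

\medskip
Every task now has $k$ visits, and no gap exceeds its deadline.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
For every fixed $k\geq3$, \kV\ is strongly NP-complete even when the input is a simple set.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $D$ is a yes-instance if and only if $(X,Y,Z)$ is. By Lemma~\ref{lem:layout}, $D$ is a simple set, and it is contained in $[H]$ with $H=\bigO(kP)$. So $D$ is computable in polynomial time and all its numbers are polynomially bounded. The claim follows from Theorem~\ref{thm:HWW}.
\end{proof}

Theorems~\ref{thm:old} and~\ref{thm:main} together cover all cases.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
Let $k,\mu\geq1$ be fixed, and consider \kV\ on instances in which every deadline occurs at most $\mu$ times. This problem is solvable in linear time if $k=1$ or $(k,\mu)=(2,1)$, and it is strongly NP-complete otherwise.
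\end{corollary}

\section{The density threshold of \twoV}\label{sec:density}

In this section we show that density at most $1$ guarantees a \twoV\ schedule, and that the problem is hard immediately above this value. Until Section~\ref{subsec:above}, $D$ denotes an instance $d_1\leq\dots\leq d_n$ with $\Dens(D)\leq1$ and discretized sequence $A$. We write $F(x)$ for the number of tasks with deadline at most $x$.

\subsection{A greedy algorithm}

\begin{lemma}\label{lem:disc}
All elements of $A$ are positive. If $x+1\notin A$, then $a_j\leq x\iff d_j\leq x$ for all $j$, and so $F(x)=|A\cap[x]|$. In particular, the deadline of every task lies in the cluster to which the task corresponds.
\end{lemma}

\begin{proof}
From $j/d_j\leq\Dens(D)\leq1$ we get $d_j\geq j$, and downward induction gives $a_j\geq j$.

Let $x+1\notin A$. As $a_j\leq d_j$, we only have to exclude $a_j\leq x<d_j$. Suppose $j$ is the largest index with this property. Since $a_j<d_j$, we have $j<n$ and $a_{j+1}=a_j+1\leq x+1$. As $x+1\notin A$, it follows that $a_{j+1}\leq x<d_{j+1}$, contradicting the choice of $j$. For the last assertion, let $x$ be the largest element of the cluster.
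\end{proof}

We call the positive integers outside $A$ \emph{targets}. A target is \emph{free} until it receives a visit. The algorithm performs one step for each $a\in A$, in increasing order. The following terms refer to the beginning of step $a$.
\begin{itemize}
    \item $\tau(a)$ is the smallest free target. Clearly $\tau$ is non-decreasing.
    \item A task is \emph{waiting} if it corresponds to the cluster containing $a$ and has not been placed yet.
    \item A waiting task with deadline $d$ is \emph{eligible} if $a+d\geq\tau(a)$.
\end{itemize}

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Step $a$.} If some waiting task has deadline smaller than $a$, or if no task is eligible, then \emph{fail}. Otherwise choose an eligible task with the smallest deadline $d$. Place its primary visit at $a$, and its secondary visit at the largest free target that is at most $a+d$.}}
\end{center}

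Eligibility guarantees that this target exists. If no step fails, all $n$ tasks are placed feasibly, and we obtain a schedule by Observation~\ref{obs:idle}. The analysis rests on two properties of the rule.

\begin{lemma}\label{lem:persist}
Let $a'<a$ belong to the same cluster, and suppose that a task with deadline $d$ is waiting at step $a$. If $a'+d\leq\tau(a')$, then $a+d\leq\tau(a)$.
\end{lemma}

\begin{proof}
By induction it is enough to consider $a=a'+1$. If $a'+d<\tau(a')$, the claim holds because $\tau$ is non-decreasing. If $a'+d=\tau(a')$, then $d$ is the smallest eligible deadline at step $a'$. That step places a task with deadline $d$ and uses the target $\tau(a')$, so $\tau(a)\geq\tau(a')+1=a+d$.
\end{proof}

\begin{lemma}\label{lem:distinct}
Tasks placed in steps of the same cluster have pairwise distinct induced deadlines.
\end{lemma}

\begin{proof}
Suppose that steps $a'<a$ of one cluster place tasks with deadlines $d'$ and $d$, where $a'+d'=a+d$. Then $d<d'$, so the second task was not eligible at step $a'$; that is, $a'+d<\tau(a')$. Lemma~\ref{lem:persist} gives $a+d\leq\tau(a)$, and eligibility at step $a$ gives $a+d=\tau(a)$. Thus $a'+d'$ is a target that is still free at step $a$. But then step $a'$ would have used it, a contradiction.
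\end{proof}

\subsection{A tight lower density threshold for \twoV}

\begin{lemma}[Main Lemma]\label{lem:nofail}
If $\Dens(D)\leq1$, then no step of the algorithm fails.
\end{lemma}

\begin{proof}
Suppose that the algorithm fails at step $a$, and let $C=[c_0,c]$ be the cluster containing $a$. Put $L=\tau(a)-1$. We will show that $\Dens(D)>1$.

\medskip\noindent\textbf{A critical task.}
We first choose a task that is waiting at step $a$ and whose deadline $\delta$ satisfies
\begin{equation}\label{eq:critical}
a+\delta\leq\tau(a).
\end{equation}

\emph{Case 1: some waiting task has deadline $\delta<a$.} We choose this task. By Lemma~\ref{lem:disc} we have $a>c_0$, and since step $a-1$ did not fail, $\delta=a-1$. If~\eqref{eq:critical} were false, then by Lemma~\ref{lem:persist} this task would have been eligible in all the steps $c_0,\dots,a-1$, so these steps would have placed tasks with deadlines at most $\delta$. Then $a-c_0+1$ tasks corresponding to $C$ would have deadlines smaller than $a$. This is impossible, since each such task $j$ has $c_0\leq a_j\leq d_j<a$. Hence~\eqref{eq:critical} holds, and $L\geq2\delta$.

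\emph{Case 2: otherwise.} Then no task is eligible. We choose a waiting task with the largest deadline~$\delta$, and we have $L\geq a+\delta$.

\medskip\noindent\textbf{Early and late tasks.}
Let $z+1$ be the smallest element of $C$ with $(z+1)+\delta\leq\tau(z+1)$. By~\eqref{eq:critical} it exists, and $0\leq z<a$. Since $[z+1,c]\subseteq A$ and $\tau(z+1)$ is a target larger than $z+1$, we have $\tau(z+1)>c$. In particular, $L\geq c$.

Call a task \emph{early} if it was placed before step $z+1$, and let $i$ be the number of early tasks. All early tasks have deadlines at most $\delta$. For previous clusters this follows from Lemma~\ref{lem:disc}, and in the steps $c_0,\dots,z$ the critical task was eligible. The other $c-z$ tasks corresponding to $C$ are called \emph{late}. By Lemma~\ref{lem:disc}, their deadlines are at most $c$, and
\begin{equation}\label{eq:Fc}
F(c)=i+c-z.
\end{equation}

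Let $Q$ be the set of late tasks that were placed before step $a$ and have induced deadline at most~$L$, and let $q=|Q|$. Let $r\geq1$ be the number of tasks with deadline at most $\delta$ that are waiting at step $a$. These are two disjoint sets of late tasks, and the tasks of $Q$ were placed in the steps $z+1,\dots,a-1$. So
\begin{equation}\label{eq:qr}
q+r\leq c-z\qquad\text{and}\qquad q\leq a-z-1.
\end{equation}
The induced deadlines of the tasks in $Q$ are at least $\tau(z+1)>c$ by eligibility, and they are distinct by Lemma~\ref{lem:distinct}. Therefore
\[
v:=L-c-q\geq0.
\]

\medskip\noindent\textbf{Two counting bounds.}
Every target in $[L]$ has been used before step $a$. A task that uses one has induced deadline at most $L$, since otherwise it would have preferred the free target $L+1$. So it is early or belongs to $Q$, and $[L]$ contains at most $i+q$ targets. As $L+1\notin A$, Lemma~\ref{lem:disc} gives $F(L)\geq L-i-q$. With~\eqref{eq:Fc} we obtain
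\begin{equation}\label{eq:beyond}
F(L)-F(c)\geq v+z-2i.
\end{equation}

The tasks of $Q$ have distinct primary positions, all at least $z+1$, and distinct induced deadlines, all at most $L$. A deadline is the difference of these two numbers, so the deadlines in $Q$ sum to at most
\[
\sum_{\ell=0}^{q-1}(L-\ell)-\sum_{\ell=1}^{q}(z+\ell)=q(L-z-q)=q(c+v-z).
\]
Let $\Delta$ be the sum of $c-d_j$ over all late tasks $j$. Every term is non-negative. Keeping only the terms of $Q$ and of the $r$ waiting tasks counted above, we get
\begin{equation}\label{eq:Delta}
\Delta\geq q(z-v)+r(c-\delta).
\end{equation}

\medskip\noindent\textbf{The density.}
Let $\Lambda=\max\{L,2\delta\}$. Each early task contributes at least $1/\delta\geq2/\Lambda$ to the density. A late task with deadline $d\leq c\leq\Lambda$ contributes
\[
\frac1d=\frac1c+\frac{c-d}{cd}\geq\frac1c+\frac{c-d}{c\Lambda}.
\]
Each task with deadline in $[c+1,L]$ contributes at least $1/\Lambda$. By~\eqref{eq:beyond},
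\[
\Dens(D)\geq\frac{2i}{\Lambda}+\frac{c-z}{c}+\frac{\Delta}{c\Lambda}+\frac{v+z-2i}{\Lambda}
=1+\frac{cz+cv+\Delta-z\Lambda}{c\Lambda}.
\]
By~\eqref{eq:qr} and $v\geq0$ we have $cv\geq(z+q+r)v$. Together with~\eqref{eq:Delta}, this yields
\[
cz+cv+\Delta\ \geq\ z(c+v+q)+r(v+c-\delta)\ =\ zL+r(v+c-\delta),
\]
and hence
\begin{equation}\label{eq:final}
c\Lambda\,\bigl(\Dens(D)-1\bigr)\ \geq\ r(v+c-\delta)-z(\Lambda-L).
\end{equation}

In Case 1 we have $\Lambda=L$ and $\delta=a-1<c$, so the right-hand side of~\eqref{eq:final} is positive.

In Case 2 all waiting tasks are counted by $r$, so $r=c-a+1$. From $L\geq a+\delta$ and $\delta\leq c$ we get $\Lambda-L\leq\max\{0,\delta-a\}\leq r$. By~\eqref{eq:qr}, also $v+c-\delta=L-q-\delta\geq a-q\geq z+1$. So the right-hand side of~\eqref{eq:final} is at least $r(z+1)-zr=r>0$.

In both cases $\Dens(D)>1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:density}
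Every instance $D$ with $\Dens(D)\leq1$ has a \twoV\ schedule, and one can be constructed in time $\bigO(n)$. The lower density threshold of \twoV\ is exactly $1$.
\end{theorem}

\begin{proof}
The schedule exists by Lemma~\ref{lem:nofail}, and Appendix~\ref{app:linear} gives a linear-time implementation. For the upper bound we use the example of~\cite{KMPT}: $m+1$ tasks with deadline $m$ have density $1+1/m$, and their first visits do not fit into $[m]$.
\end{proof}

The theorem does not extend to four visits. This follows by adapting the classical argument for the instances $\{2,3,x\}$ (cf.~\cite{ChanChin}).

\begin{observation}\label{obs:four}
The instance $\{2,3,6\}$ has density $1$ and has no \kV\ schedule for $k\geq4$.
\end{observation}

\begin{proof}
We name the tasks by their deadlines. In a feasible schedule, the six visits with due time at most $6$ fill $[6]$, so tasks $2$ and $3$ are both visited after position $6$. Task $6$ has a visit at some position $p\in[2,7]$, and tasks $2$ and $3$ are both visited after $p$. Hence task $2$ occupies $p-1$ and $p+1$, which leaves task $3$ with a gap of at least $4$.
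\end{proof}

\subsection{Hardness just above the threshold}\label{subsec:above}

\begin{theorem}\label{thm:above}
For every fixed $\varepsilon>0$, \twoV\ is strongly NP-complete on instances of density at most $1+\varepsilon$.
\end{theorem}

\begin{proof}
We reduce from \twoV\ (Theorem~\ref{thm:old}). Let $m=\max\{2,\lceil1/\varepsilon\rceil\}$, and let $D$ be an instance with $n$ deadlines, all at most $2n$ (Remark~\ref{rem:bound}). We may assume that $n$ is even, since adding a task with deadline $2n+2$ gives an equivalent instance. Let $A$ be the discretized sequence of $D$. If $A\not\subseteq[2n]$, then $D$ is a no-instance by Lemma~\ref{lem:normal}, and we output $m+1$ copies of $m$. Otherwise let $T=[2n]\setminus A$, $N=mn$ and $K=N-n/2$.

The new instance $D'$ consists of $K$ \emph{low} tasks with deadline $N$, of $n$ \emph{middle} tasks with deadlines $D+N$, and of $n$ \emph{high} tasks with deadlines $A+2N$. Its size and its numbers are $\bigO(n)$, and
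\[
\Dens(D')\leq\frac KN+\frac nN+\frac n{2N}=1+\frac1m\leq1+\varepsilon.
\]
A schedule for $D'$ has length $2K+4n=2N+3n$, which exceeds all deadlines. As $N\geq2n$, the discretized sequence of $D'$ is
\[
A'=[N-K+1,N]\ \cup\ (A+N)\ \cup\ (A+2N).
\]
The positions outside $A'$ are, in increasing order, the $2N-K-n=K$ elements of $T_0=[2N]\setminus A'$, the $n$ elements of $T+2N$, and the $n$ elements of $T_1=[2N+2n+1,\,2N+3n]$. We show that $D$ has a schedule if and only if $D'$ has one.

($\Rightarrow$) Take a schedule for $D$ as in Lemma~\ref{lem:normal}. If a task has its primary visit at $a\in A$ and its secondary visit at $t\in T$, place the visits of the respective middle task at $a+N$ and $t+2N$. Give the $j$-th low task the primary position $N-K+j$ and the $j$-th element of $T_0$, which is at most $2N-K+j$. Give each high task the primary position equal to its deadline, and a separate element of $T_1$; its induced deadline exceeds $4N>2N+3n$. All these placements are feasible.

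($\Leftarrow$) Take a schedule for $D'$ as in Lemma~\ref{lem:normal}. The primary visits of the low tasks must occupy $[N-K+1,N]$. The middle tasks have deadlines at most $2N$, so their primary visits must then occupy $A+N$. The low tasks have induced deadlines at most $2N$, so their secondary visits occupy all of $T_0$. Consequently, the $j$-th earliest secondary visit of a middle task is no earlier than the $j$-th element of $T+2N$. Discard the low and high tasks, and move these secondary visits, in order, to $T+2N$; no visit moves to a later position. Subtracting $N$ from the deadlines and the primary positions, and $2N$ from the secondary positions, gives a schedule for $D$.
\end{proof}

\section{Conclusion}

Unless $\mathrm{P}=\mathrm{NP}$, the tractability of \twoV\ on simple sets is an isolated phenomenon: one more copy of each deadline makes the problem hard~\cite{KMPT}, and by Theorem~\ref{thm:main} so does any larger fixed number of visits. In particular, for $k\geq3$ the problem has no XP algorithm parameterized by the number of duplicates, under the same assumption. For $k=2$ this parameterization, proposed in~\cite{KMPT}, remains open, as does the existence of an FPT algorithm parameterized by the number of distinct deadlines.

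Regarding density, Theorem~\ref{thm:density} and Observation~\ref{obs:four} show that density at most $1$ guarantees a schedule for $k\leq2$ and does not for $k\geq4$. We do not know the answer for $k=3$. It would also be interesting to find the exact thresholds for larger $k$, and the density at which \kV\ becomes hard.

\appendix

\section{Running the greedy algorithm in linear time}\label{app:linear}

By Remark~\ref{rem:bound} we may assume that all deadlines are at most $2n$; removing tasks does not increase the density. Then all induced deadlines are at most $4n$, and $\tau(a)\leq2n$ in every step. We mark the elements of $A$ and the used targets in an array, and maintain $\tau(a)$ by a pointer that only moves forward.

\medskip\noindent\textbf{Choosing the task.}
For the current cluster we keep the distinct deadlines of the waiting tasks in a sorted doubly linked list, each with its tasks. A pointer marks the smallest deadline that is at least $\tau(a)-a$. It is initialized by one scan per cluster. Between consecutive steps of a cluster, the number of pointer moves is at most one plus the absolute change of $\tau(a)-a$. Both $a$ and $\tau(a)$ are non-decreasing and at most $2n$, so these changes sum to $\bigO(n)$.

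\medskip\noindent\textbf{Choosing the target.}
We keep a sorted double-ended queue of all free targets up to the largest induced deadline seen so far, including that of the current step. Each target is inserted at most once. Let $d$ be the deadline chosen at step $a$. If $a+d=\tau(a)$, the required target is the first element of the queue. If $a+d>\tau(a)$, then by Lemma~\ref{lem:persist} the chosen task was eligible in all previous steps of its cluster, so these steps chose deadlines at most $d$. Previous clusters only have smaller deadlines, by Lemma~\ref{lem:disc}. Thus $a+d$ is the largest induced deadline so far, and the required target is the last element of the queue.

\medskip
The total time, including the final deletion of empty positions, is $\bigO(n)$.

\end{document}
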